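\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\d{\delta}
\def\qp{{\mathbb Q}_p}
\def\zp{{\mathbb Z}_p}
\def\fp{{\mathbb F}_p}
\def\z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\Fr{{\rm Fr}}
\def\An{{\rm An}}

\begin{document}
\title{Arithmetic differential operators on smooth schemes over $\zp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium, Ralph and Simanca proved that a function $\zp\to\zp$ is analytic of
level $n$ if, and only if, it is an arithmetic differential operator of order
$n$. Buium asked which analytic functions on $X(\zp)$ are arithmetic
differential operators when $X$ is a smooth scheme. We answer this for all
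smooth group schemes, where the condition is invariance under an explicit
finite subgroup, and for all smooth projective curves. We prove that order
equals level on affine schemes and on curves of genus at least two. For large
$n$, we prove the same on proper schemes with ample cotangent bundle and on
subschemes of abelian schemes that contain no translate of a nonzero abelian
subvariety. We also show that, in general, the obstruction cannot be detected
modulo any power of $p$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
In the arithmetic differential calculus of \cite{char,book}, derivatives are
replaced by Fermat quotients, and differential operators on a scheme are the
functions on its $p$-jet spaces. The main theorem of \cite{BRS} identifies the
operators of order $n$ on $\zp=\A^1(\zp)$ with the analytic functions of level
$n$. The corresponding statement is false on $\P^1$, which carries only
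constant operators. Problem 3.13 of \cite{survey} asks which analytic
functions on the $\zp$-points of a smooth scheme are induced by such operators.
That problem is the subject of this paper.

Fix a prime $p$. Put $k=\overline{\mathbb F}_p$, $R=W(k)$ and $K=R[1/p]$. Let
$\phi$ be the Frobenius automorphism of $R$, and let $\d a=(\phi(a)-a^p)/p$. On
$\zp$ this is $(a-a^p)/p$. Throughout, $X$ is a smooth separated $\zp$-scheme
of finite type and pure relative dimension $d$. Its $p$-jet spaces $J^nX$ are
$p$-adic formal schemes over $\zp$, recalled in \S\ref{sjets}. We write
$\cO^n(X)$ for the ring of global functions on $J^nX$, and $X_n$ for its
reduction mod $p$. Thus $X_0$ is the special fibre of $X$. A point $x\in X(R)$
has jets $\nabla^nx\in J^nX(R)$, whose reductions we denote by $x_n\in X_n(k)$.

\begin{definition}
A function $f:X(\zp)\to\zp$ is an {\it arithmetic differential operator of
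order} $n$, or briefly an {\it operator}, if there is $F\in\cO^n(X)$ with
$f(x)=F(\nabla^nx)$ for all $x\in X(\zp)$. \qed
\end{definition}

A {\it chart at} $a\in X(\zp)$ is an affine open set $U$ containing $a$,
together with an \'etale map $t:U\to\A^d$ such that $t(a)=0$. For $n\geq1$, the
equation $t=p^nu$ identifies the ball $D(a,n)=\{x:\,x\equiv a \bmod p^n\}$ with
the set of $u\in\zp^d$. We write $\zp\langle u\rangle$ for the ring of
restricted power series, those whose coefficients tend to zero.

\begin{definition}
Let $n\geq1$. A function $f:X(\zp)\to\zp$ is {\it analytic of level} $n$ if on
each ball $D(a,n)$ it is given by an element of $\zp\langle u\rangle$. These
functions form a ring $\An_n(X)$. We call $f$ {\it analytic} if it has some
level. \qed
\end{definition}

\begin{remark}
\begin{enumerate}
\item The level does not depend on the charts, since a change of chart is
given by power series in $t$ with $\zp$-coefficients.
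\item For $X=\A^1$ both definitions are those of \cite{BRS}.
\item Allowing $F$ to have coefficients in $R$, as in \cite{survey}, produces
no further $\zp$-valued functions. Indeed, a $\zp$-linear retraction
$R\to\zp$ can be applied to the coefficients. \qed
\end{enumerate}
\end{remark}

Our first result locates the obstruction.

\begin{theorem}\label{easy}
Let $n\geq1$. Every operator of order $n$ on $X(\zp)$ is analytic of level $n$.
There is a coherent ideal ${\mathcal I}_n$ on $J^nX$ and an exact sequence
$$
\cO^n(X)\longrightarrow\An_n(X)\longrightarrow H^1(J^nX,{\mathcal I}_n)\,.
$$
If $X_n$ is affine, then the first map is onto.
\end{theorem}

When $X$ is a closed subscheme of an abelian scheme $A$ over $\zp$, we call
$x\in X(R)$ {\it special} if $x+B\subset X_{\overline K}$ for some nonzero
abelian subvariety $B$ of $A_{\overline K}$. The theorem of \cite{BRS}
extends, with no loss in the order, as follows.

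\begin{theorem}\label{main}
In each of the following cases, a function $X(\zp)\to\zp$ is analytic of level
$n$ if, and only if, it is an operator of order $n$:
\begin{enumerate}
\item $X_0$ is affine, and $n\geq1$.
\item $X$ is a projective curve of genus at least $2$, and $n\geq1$.
\item $X$ is proper, $\Omega^1_{X_0}$ is ample, and $n$ is large.
\item $X$ is a closed subscheme of an abelian scheme, $X(R)$ has no special
point, and $n$ is large.
\end{enumerate}
\end{theorem}

Here ``large'' depends on $X$ only, and projective curves have geometrically
connected fibres.

For group schemes the obstruction need not vanish, and we determine the
functions for which it does. Let $G$ be a smooth separated group scheme of
finite type over $\zp$, not necessarily commutative. Each $G_n$ is an algebraic
group over $\fp$, and has a largest abelian subvariety $B_n$. We set
$$
G^\sharp=\{x\in G(R):\ x_n\in B_n(k)\text{ for all }n\}\,,\qquad
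T(G)=G(\zp)\cap G^\sharp\,.
$$

\begin{theorem}\label{groups}
Let $N=\#B_0(\fp)$. Then $T(G)$ is a finite group whose order divides $N$. A
function $f:G(\zp)\to\zp$ is an operator if, and only if, it is analytic and
$$
f(xb)=f(x)\quad\text{for all $x\in G(\zp)$ and $b\in T(G)$.}
$$
For all large $n$, every such function of level $n$ is an operator of order
$n+2\dim B_0+v_p(N)$.
\end{theorem}

\begin{remark}\label{curves}
For an abelian scheme $A$ we shall see that
$$
T(A)=A(\zp)\cap\bigcap_{m\geq0}p^mA(R)\,.
$$
If the $p$-primary torsion of $A(R)$ is finite, this is the prime-to-$p$
torsion of $A(\zp)$. Operators then distinguish the $p$-torsion points, although
every $\d$-character vanishes on them. Some loss in the order is unavoidable in
Theorem \ref{groups}; see Remark \ref{loss}.

In particular, the problem is settled for a smooth projective curve $X$ with
$X(\zp)\neq\emptyset$. The operators are the constants in genus $0$, the
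$T(X)$-invariant analytic functions in genus $1$, and all analytic functions in
higher genus. \qed
\end{remark}

If we do not keep track of orders, the hypothesis in Theorem \ref{main}(4) can
be weakened.

\begin{theorem}\label{sub}
Let $X$ be a closed subscheme of an abelian scheme $A$.
\begin{enumerate}
\item $X_n$ is affine for large $n$ if, and only if, $X(R)$ has no special
point.
\item If no two distinct special points of $X(\zp)$ differ by an element of
$T(A)$, then every analytic function on $X(\zp)$ is an operator.
\end{enumerate}
\end{theorem}

For groups, the only obstruction comes from proper subvarieties of the $X_n$,
where ``proper'' always means complete. One would like to know that, for every
$X$, the obstructions can be seen on the $X_n$, or at least modulo some power of
$p$. The second part of the next theorem disproves this.

\begin{theorem}\label{general}
\begin{enumerate}
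\item Every analytic function on $X(\zp)$ is an operator if, and only if, the
operators separate the points of $X(\zp)$ and, at each point, some $d$ of them
have nonzero Jacobian determinant.
\item There is a quasi-projective $X$, with $d=3$ and $X(\zp)\neq\emptyset$, on
which all operators are constant, although for all $m,n\geq1$ every element of
$\An_n(X)/p^m$ is induced by a global function on $J^nX\otimes\z/p^m$.
\end{enumerate}
\end{theorem}

\begin{remark}
For an arbitrary $X$ we obtain the criteria in Theorems \ref{easy} and
\ref{general}(1), but not an explicit geometric description of the operators.
For subschemes of abelian schemes, the condition in Theorem \ref{sub}(2) is
only shown to be sufficient. \qed
\end{remark}

\subsection{Comparison with earlier work}
The theorem of \cite{BRS} is treated at length in \cite{RS}. Donn, Miller and
Taylor \cite{DMT} extend it to totally ramified extensions of $\zp$ with several
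Frobenius lifts, and give references for earlier versions on $\zp^N$ and on
ramified extensions with one lift. All of these concern affine spaces. Theorem
\ref{main}(1) is a small step from them; the new phenomena here occur on
non-affine schemes.

Several geometric ingredients have predecessors. Buium \cite{jets} proved that
$X_1$ is affine for curves of genus at least $2$, and used the abelian
subvariety $B_1$ in his work on torsion points. Miller and Morrow \cite{MM}
state that $X_n$ is affine for all $n\geq1$ when $\Omega^1_{X_0}$ is ample, $X$
contains a smooth curve of genus $g\geq2$, and $p>2d^2g$. Our argument is
independent of theirs. It needs neither of the last two hypotheses, but
requires $n$ to be large. Theorem \ref{sub}(1) is closely related to Raynaud's
results on $p$-divisible unramified liftings \cite{Ray}; see also
\cite{Sca,DS}. Applying the characteristic polynomial of Frobenius to $\phi$
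follows Hrushovski \cite{Hru} and Pink and R\"ossler \cite{PR}, and the degree
count in Lemma \ref{stab} is of the kind used by Hindry \cite{Hin}.

\subsection{Structure of the paper}
Section \ref{sjets} collects what we need about jet spaces, and
\S\ref{seasy} proves Theorem \ref{easy}. In \S\ref{ssep} we prove a lemma of
Stone--Weierstrass type. Ample cotangent bundles, group schemes and subschemes
of abelian schemes are treated in \S\ref{sample}, \S\ref{sgroups} and
\S\ref{ssub}, respectively. The counterexample is constructed in \S\ref{sex}.

\section{Jet spaces and $p$-adic estimates}\label{sjets}
We write $\Fr$ for the Frobenius endomorphism of an $\fp$-scheme, extended
linearly after a change of base field. We use the following standard facts; see
\cite{char,jets,book}, and \cite{BPS} for general bases and all $p$.

\smallskip\noindent
(J1) $J^nX$ is smooth, and $J^0X$ is the $p$-adic completion of $X$. The functor
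$J^n$ preserves products, open immersions and closed immersions. There are
natural commuting maps $\pi,\phi:J^{n+1}X\to J^nX$, and we view functions on
$J^nX$ as functions on $J^{n+1}X$ through $\pi$. Then $\phi^*F=F^p+p\,\d F$ for
a function $\d F$ on $J^{n+1}X$. If $U$ is affine and $t:U\to\A^d$ is \'etale,
then $J^nU$ is affine, and its ring is the $p$-adic completion of
$\cO(U)[t',\ldots,t^{(n)}]$, where $t^{(i)}=\d^it$.

\smallskip\noindent
(J2) For $n\geq1$, the map $X_n\to X_{n-1}$ is a torsor under the pullback of
$\Fr^{n*}T_{X_0}$. In particular it is affine and surjective.

\smallskip\noindent
(J3) Let $R'=W(k')$, with $k'$ algebraically closed of characteristic $p$. The
maps $\nabla^n:X(R')\to J^nX(R')$ are compatible with $\pi$, $\phi$ and $\d$.
The map $x\mapsto x_n$ induces bijections $X(R'/p^{n+1})\simeq X_n(k')$ and
$X(\z/p^{n+1})\simeq X_n(\fp)$, and $(\phi x)_n=\Fr(x_n)$. After base change to
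$R$, jet spaces and the maps $\nabla^n$ are functorial for morphisms defined
over $R$.

\smallskip
We abbreviate $F(\nabla^nx)$ to $F(x)$. Put $w_i=\phi^i\pi^{n-i}$ and
$$
w=(w_0,\ldots,w_n):J^nX\to X^{n+1}\,.
$$
This map sends $\nabla^nx$ to $(x,\phi x,\ldots,\phi^nx)$, and
$w_i=\Fr^i\circ w_0$ mod $p$. By induction on $i$,
\begin{equation}\label{ghost}
\phi^{i*}t=p^it^{(i)}+\text{a polynomial in }t,\ldots,t^{(i-1)}\,.
\end{equation}
It follows that two morphisms from a {\it flat} $p$-adic formal scheme to $J^nX$
are equal as soon as their compositions with $w$ are.

The next lemma is a weak form of the estimates in \cite{BRS}.

\begin{lemma}\label{est}
For $0\leq i\leq n$, the function $u\mapsto\d^i(p^nu)$ on $\zp$ is a polynomial
in $\zp[u]$ congruent to $p^{n-i}u$ mod $p^{n-i+1}$.
\end{lemma}

\begin{proof}
Use induction on $i$ and the identity
$\d(p^mv)=p^{m-1}(v-p^{m(p-1)}v^p)$, valid for $m\geq1$ and $v\in\zp$.
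\end{proof}

We say that $x,y\in X(R)$ are {\it linked} if, for every $n$, the points $x_n$
and $y_n$ lie on a connected proper closed subscheme of $X_n\otimes k$.

\begin{lemma}\label{linked}
If $x$ and $y$ are linked, then $F(x)=F(y)$ for every $F\in\cO^m(X)$. Moreover,
$F$ is constant on the image of any morphism $\P^1_R\to X_R$.
\end{lemma}

\begin{proof}
The reduction of $\d^jF$ is a regular function on $X_{m+j}$. Hence
$\d^j(F(x))\equiv\d^j(F(y))$ mod $p$ for all $j$, and (J3) for $\A^1$ gives
$F(x)=F(y)$.

The Frobenius lift $z\mapsto z^p$ of $\P^1$ defines sections of
$(\P^1)_n\to(\P^1)_0$ through the jets of $0$ and $\infty$, so these two points
are linked. Acting by ${\rm GL}_2(R)$, we see that any two points of $\P^1(R)$
with distinct reductions are linked. Their images in $X(R)$ are then linked as
well, which proves the second assertion.
\end{proof}

\section{Proof of Theorem \ref{easy}}\label{seasy}
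Choose a centre $a$ for each of the finitely many balls of level $n$, and a
chart $(U,t)$ at $a$. Since $t$ is \'etale, there is a unique map
${\rm Spf}\,\zp\langle u\rangle\to U$ that is congruent to $a$ mod $p$ and sends
$t$ to $p^nu$. By (J1) and Lemma \ref{est}, it lifts to a map
$$
\iota_a:{\rm Spf}\,\zp\langle u\rangle\to J^nX\,,\qquad
t_j^{(i)}\mapsto\d^i(p^nu_j)\,.
$$
On $\zp$-points, $\iota_a$ sends the parameter of $x\in D(a,n)$ to $\nabla^nx$.
Let $\iota:{\mathcal D}\to J^nX$ be the disjoint union of the maps $\iota_a$.
A restricted power series is determined by its values on $\zp^d$, so
$\cO({\mathcal D})=\An_n(X)$. The operator defined by $F\in\cO^n(X)$ is
$\iota^*F$, and therefore it has level $n$.

By Lemma \ref{est}, the reduction of $\iota_a$ mod $p$ sends $t^{(i)}$ to $0$
for $i<n$, and $t^{(n)}$ to $u$. It is thus an isomorphism onto the fibre of
$X_n\to X_{n-1}$ over $a_{n-1}$. By (J3), distinct balls give distinct fibres.
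So $\iota$ is a closed immersion mod $p$, and hence a closed immersion. Let
${\mathcal I}_n$ be its ideal. The cohomology sequence of
$$
0\to{\mathcal I}_n\to\cO_{J^nX}\to\iota_*\cO_{\mathcal D}\to0
$$
contains the sequence in the statement. If $X_n$ is affine, then $J^nX$ is an
affine formal scheme, and $\iota^*$ is onto. \qed

\medskip
Together with (J2), this also proves Theorem \ref{main}(1).

\section{A separation lemma}\label{ssep}
Let $F_1,\ldots,F_s$ be operators of order $m$, and let $g\in\An_n(\A^s)$. By
Theorem \ref{main}(1), $g(y)$ is a restricted power series in
$y,\d y,\ldots,\d^ny$. Since $\cO^{m+n}(X)$ is $p$-adically complete, we
conclude that
\begin{equation}\label{comp}
g(F_1,\ldots,F_s)\ \text{ is an operator of order }m+n\,.
\end{equation}

\begin{lemma}\label{SW}
Let $T$ be a finite group of homeomorphisms of $X(\zp)$. Assume the following.
\begin{enumerate}
\item All operators are $T$-invariant, and they separate the $T$-orbits.
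\item For each $a\in X(\zp)$ there are a chart $t$ at $a$, integers
$m_a,e_a\geq0$, and operators $F=(F_1,\ldots,F_d)$ of order $m_a$, such that
$F=p^{e_a}t+O(|t|^2)$ near $a$.
\end{enumerate}
Then there is $c$ such that, for all large $n$, every $T$-invariant function in
$\An_n(X)$ is an operator of order $n+c$. If the numbers $m_a+e_a$ are bounded,
any upper bound can serve as $c$.
\end{lemma}

\begin{proof}
Let $E\subset X(\zp)$ be open, closed and $T$-stable, with complement $E'$. By
(1) and the compactness of $E\times E'$, finitely many operators define a map to
some $\zp^s$ under which $E$ and $E'$ have disjoint images. A locally constant
function on $\zp^s$ equals $1$ on the first image and $0$ on the second. By
(\ref{comp}), the characteristic function of $E$ is an operator.

Fix $a$, and write $m=m_a$, $e=e_a$ and $m'=\max\{m,1\}$. By Theorem
\ref{easy}, $F$ is given near $a$ by restricted power series in $t/p^{m'}$.
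Choose $l>e+2m'$, and put $t=p^lu$. Then on $D(a,l)$ we have
$$
F=p^{l+e}\bigl(u+p\,h(u)\bigr)\,,\qquad h\in\zp\langle u\rangle^d\,.
$$
For $n\geq l$, the balls of level $n$ in $D(a,l)$ are given by
$u=b+p^{n-l}v$. On such a ball,
$$
F=F|_{u=b}+p^{n+e}\bigl(v+p\,h_b(v)\bigr)\,,\qquad
h_b\in\zp\langle v\rangle^d\,.
$$
A substitution congruent to the identity mod $p$ is an automorphism of a ring
of restricted power series. Hence $F$ is a bijection from $D(a,l)$ to
$p^{l+e}\zp^d$, and it identifies the functions of level $n$ on the former with
the functions of level $n+e$ on the latter.

Now let $f\in\An_n(X)$ be $T$-invariant. Extending by zero, we find
$g\in\An_{n+e}(\A^d)$ with $f=g(F)$ on $D(a,l)$. By (\ref{comp}), $g(F)$ is an
operator of order $n+e+m$. By (1), it agrees with $f$ on $T\cdot D(a,l)$.

Finitely many sets $T\cdot D(a,l)$ cover $X(\zp)$. Refine this cover to a
partition into open and closed $T$-stable sets. Their characteristic functions
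are operators whose orders do not depend on $n$ or $f$. Multiplying them by the
corresponding operators $g(F)$ and adding, we obtain $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)]
The condition is necessary, because analytic functions separate points and
include local coordinates. Conversely, take $d$ operators with invertible
Jacobian matrix $\Lambda$ at $a$. Subtract their values at $a$, and multiply by
$p^e\Lambda^{-1}$, with $e\geq0$ chosen to make this matrix integral. Then
Lemma \ref{SW} applies with $T$ trivial.
\end{proof}

\section{Proof of Theorem \ref{main}: ample cotangent bundles}\label{sample}
Assume that $X$ is proper, $d\geq1$, and $\Omega^1_{X_0}$ is ample. Put
$Y_n=X_n\otimes k$ and $\Omega=\Omega^1_{Y_0}$. Since $Y_n\to Y_0$ is affine,
every proper closed subscheme of $Y_n$ is finite over $Y_0$. By Theorem
\ref{easy}, cases (2) and (3) will follow once we show that $Y_n$ is affine in
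the stated range.

\begin{lemma}\label{convex}
For each $n$, there is a proper morphism from $Y_n$ to an affine $k$-scheme of
finite type with only finitely many fibres of positive dimension.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Let $Y_{n-1}\to S$ be such a morphism. The pullback $E$
of $\Fr^{n*}\Omega$ to $Y_{n-1}$ is ample on each of its fibres. By (J2) there is
an extension $0\to\cO\to\widetilde E\to E\to0$ such that $Y_n=\Pi\setminus\Delta$,
where $\Pi=\P(\widetilde E)$ and $\Delta=\P(E)$. The bundle
$\cO(\Delta)|_\Delta=\cO_{\P(E)}(1)$ is ample on the fibres of $\Delta\to S$,
and therefore ample.

We now follow the classical argument for a divisor with ample normal bundle. For
large $m$, the group $H^1(\Delta,\cO(m\Delta)|_\Delta)$ vanishes, so the maps
$H^1(\Pi,\cO((m-1)\Delta))\to H^1(\Pi,\cO(m\Delta))$ are onto. These are finite
$\cO(S)$-modules, so the maps are eventually bijective. All sections of
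$\cO(m\Delta)|_\Delta$ then extend to $\Pi$, and $\cO(m\Delta)$ is globally
generated for large $m$. We obtain a proper $S$-morphism $\psi:\Pi\to\P^s_S$,
finite on $\Delta$, such that $\Delta$ is the preimage of the hyperplane at
infinity. In particular $Y_n\to\A^s_S$ is proper.

The set $\Sigma$ of points over which $\psi$ has a fibre of positive dimension
is closed in $\P^s_S$ and misses that hyperplane. So it is finite over $S$. Each
such fibre of $\psi$ maps finitely into a fibre of $Y_{n-1}\to S$. Thus $\Sigma$
lies over a finite subset of $S$, and is finite.
\end{proof}

\begin{lemma}\label{taut}
Let $\Gamma$ be the normalization of an integral proper curve in $Y_n$, and let
$g:\Gamma\to Y_0$ be the projection. Then:
\begin{enumerate}
\item $\Gamma$ is purely inseparable over $g(\Gamma)$. In particular, these two
curves have the same geometric genus.
\item There is a nonzero map $g^*\Fr^{n*}\Omega\to\Omega^1_\Gamma$.
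\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, some smooth projective curve has two distinct maps to $Y_n$ that
lie over the same nonconstant map to $Y_0$. Let $i$ be the least index for which
their projections to $Y_i$ differ. By (J2), their difference is a nonzero
section of the pullback of $\Fr^{i*}T_{Y_0}$. This is impossible, since the dual
of that bundle is ample.

For (2), observe that $\phi^*$ is divisible by $p$ on $1$-forms. The quotient
$\Phi=\phi^*/p$ is $\phi$-linear, and for local functions $f_1,f_2$ we have
$$
\Phi(f_1\,df_2)\equiv f_1^p\bigl(f_2^{p-1}df_2+d(\d f_2)\bigr)\mod p\,.
$$
So $\Phi^n$ induces a linear map $g^*\Fr^{n*}\Omega\to\Omega^1_\Gamma$. The
formula also shows that the Cartier operator of $\Gamma$ sends
$(\Phi\alpha)|_\Gamma$ to $\alpha|_\Gamma$, for every local form $\alpha$ on
$J^{n-1}X$.

Take \'etale coordinates $t$ on an open set that meets $g(\Gamma)$. By
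(\ref{ghost}), the forms $\Phi^i(dt_j)$ with $0\leq i\leq n$ and $1\leq j\leq d$
are a basis for the $1$-forms on $J^nX$ over this set. As $\Gamma\to Y_n$ is
generically an immersion, some $\Phi^i(dt_j)|_\Gamma$ is nonzero. It is the
image of $\Phi^n(dt_j)|_\Gamma$ under the $(n-i)$-th power of the Cartier
operator, so the latter form is nonzero too.
\end{proof}

By Lemma \ref{convex}, $Y_n$ is affine if it contains no proper curve.

Suppose that $X$ is a curve of genus $\gamma\geq2$. A proper curve in $Y_n$ would
have geometric genus $\gamma$, and Lemma \ref{taut}(2) would give
$p^n(2\gamma-2)\leq2\gamma-2$. This fails for $n\geq1$, which proves case (2).

In general, fix an ample divisor $H$ on $X_0$, and $\epsilon>0$ such that
$\cO(1)-\epsilon H$ is nef on $\P(\Omega)$. Every line bundle quotient of
$g^*\Fr^{n*}\Omega$ then has degree at least
$\epsilon\deg g^*\Fr^{n*}H\geq\epsilon p^n$. By Lemma \ref{taut}, the image in
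$Y_0$ of any integral proper curve in $Y_n$ has geometric genus $\gamma$
satisfying
\begin{equation}\label{genus}
2\gamma-2\geq\epsilon p^n\,.
\end{equation}
By Lemma \ref{convex}, the union of the proper curves in $Y_n$ is a proper closed
subset. The images of these subsets in $Y_0$ form a decreasing chain of closed
sets, so the chain stabilizes. If its last term were nonempty, it would contain
an integral curve that is the image of a proper curve in $Y_n$ for every $n$.
This contradicts (\ref{genus}), and case (3) follows. \qed

\section{Proof of Theorem \ref{groups}}\label{sgroups}
Let $G^\circ\subset G$ be the open subgroup scheme with connected fibres. The
formal scheme $J^nG$ is the disjoint union of its parts over the components of
$G_0$, and the parts that have $\zp$-points are left translates of
$J^nG^\circ$. Since $T(G)=T(G^\circ)$, we may assume that $G=G^\circ$. Then every
$G_n$ is smooth and connected.

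Over a finite field, a smooth connected algebraic group is an extension of an
affine group by a central abelian subvariety, which contains every abelian
subvariety. This is a theorem of Arima and Rosenlicht; see \cite{Bri}. Thus
$B_n$ is central and $G_n/B_n$ is affine. The map $B_{n+1}\to B_n$ has finite
kernel by (J2). It is onto, since the quotient of $G_n$ by its image is a
quotient of $G_{n+1}/B_{n+1}$, and hence affine. So the $B_n$ are isogenous over
$\fp$, and each has $N$ rational points. We have
$$
G^\sharp=\varprojlim B_n(k)\,,\qquad T(G)=\varprojlim B_n(\fp)\,.
$$
Therefore $G^\sharp$ maps onto each $B_n(k)$, and $T(G)$ is finite of order
dividing $N$. If $b\in T(G)$, then $x$ and $xb$ are linked through the cosets
$x_nB_n$. By Theorem \ref{easy} and Lemma \ref{linked}, all operators are
analytic and $T(G)$-invariant.

Let $P(z)=\sum_{j=0}^r\alpha_jz^j\in\z[z]$ be the characteristic polynomial of
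Frobenius on $B_0$, where $r=2\dim B_0$. It is monic, its complex roots have
absolute value $\sqrt p$, and $P(1)=N$. Moreover, $P(\Fr)$ kills each $B_n$.

The operators of a given order are stable under left translation. So the rest
of the theorem follows from Lemma \ref{SW} and the next two lemmas.

\begin{lemma}\label{coord}
Given a chart $t$ at the identity, there are operators $F=(F_1,\ldots,F_d)$ of
order $r$ with $F=Nt+O(|t|^2)$.
\end{lemma}

\begin{proof}
Let $L$ be the largest smooth connected affine subgroup of $G_0$. Then $G_0/L$
is an abelian variety isogenous to $B_0$. Consider the morphism
$$
\Theta=w_0^{\alpha_0}w_1^{\alpha_1}\cdots w_r^{\alpha_r}:J^rG\to G\,,
$$
which need not be a homomorphism. Its reduction mod $p$ factors through $L$,
because $P(\Fr)$ kills $G_0/L$.

Let $H\to G$ be the dilatation of $G$ along $L$ \cite[\S3.2]{BLR}. Locally, it
is obtained by adjoining the quotients $f/p$, for $f$ in the ideal of $L$. Its
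special fibre is affine over $L$, so its $p$-adic completion $\widehat H$ is
affine. As $J^rG$ is flat, $\Theta$ lifts to
$\widetilde\Theta:J^rG\to\widehat H$. The identity section lifts to $\widehat H$
also. Choose global functions $h_j$ on $\widehat H$ congruent to $t_j$ modulo the
square of the ideal of that section, and put $F_j=h_j\circ\widetilde\Theta$. For
$x\in G(\zp)$ we have $\phi x=x$, so $\Theta(\nabla^rx)=x^N$. Hence
$F(x)=t(x^N)+O(|t|^2)=Nt+O(|t|^2)$.
\end{proof}

\begin{lemma}\label{points}
If $x\in G(\zp)$ and $f(x)=f(1)$ for all operators $f$, then $x\in T(G)$.
\end{lemma}

\begin{proof}
Fix $n\geq r$. We shall construct an affine quotient of $J^nG$.

Let $Z$ be the schematic closure in $G$ of the centre of the generic fibre. It
is a flat central subgroup scheme. Let $C\subset Z^{n+1}$ be the closed subgroup
scheme defined by
$$
\prod_{j=0}^rz_{i+j}^{\alpha_j}=1\,,\qquad0\leq i\leq n-r\,.
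$$
As $w$ is a homomorphism, $w^{-1}(C)$ is a closed formal subgroup of $J^nG$.
Dividing its structure sheaf by the $p$-power torsion gives a flat closed formal
subgroup. Let $\cK$ be the identity component of the latter, and $\cK_0$ its
special fibre. The commutator map $\cK\times J^nG\to J^nG$ becomes trivial after
composition with $w$. By the observation following (\ref{ghost}), $\cK$ is
central.

\smallskip
{\it Step 1: $B_n\subset\cK_0$.} Let $y\in G^\sharp$. Since each $B_m$ is central,
$y$ commutes with $G(R)$, which is Zariski dense in $G_K$. So $y\in Z(R)$. Since
$P(\Fr)$ kills each $B_m$, we have $\prod_j(\phi^jy)^{\alpha_j}=1$. Thus
$\nabla^ny$ is an $R$-point of $w^{-1}(C)$, and so of its flat part. The points
$y_n$ exhaust $B_n(k)$, and $B_n$ is reduced and connected. The inclusion
follows.

\smallskip
{\it Step 2: the projection to $G_{n-r}$ maps $\cK_0(k)$ into $B_{n-r}(k)$.} The
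morphism
$$
\prod_{j=0}^r(\phi^j\pi^{r-j})^{\alpha_j}:\cK\to J^{n-r}G
$$
becomes trivial after composition with $w$, by the definition of $C$. As $\cK$ is
flat, the morphism itself is trivial. Reducing mod $p$, we find that $P(\Fr)$
kills the image $\Lambda$ of $(\cK_0)_{\rm red}$ in $G_{n-r}$. This image is a
smooth connected commutative group over $\fp$. It contains no copy of
${\mathbb G}_a$, where $P(\Fr)$ acts as the nonzero polynomial
$\sum\alpha_jz^{p^j}$. It contains no nontrivial torus, since the eigenvalues of
$\Fr$ on the character group of a torus have absolute value $p$. So $\Lambda$ is
an abelian variety, and $\Lambda\subset B_{n-r}$.

\smallskip
{\it Step 3: the quotient.} Over an Artinian local ring, the fppf quotient of a
flat group scheme of finite type by a flat closed subgroup is a scheme
\cite[Exp.\ VI$_{\rm A}$, 3.2]{SGA}. Let $Q_m$ be the quotient of
$J^nG\otimes\z/p^m$ by $\cK\otimes\z/p^m$. Then $Q_m=Q_{m+1}\otimes\z/p^m$. By
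Step 1, $Q_1=G_n/\cK_0$ is a quotient group of $G_n/B_n$, so it is affine. Hence
every $Q_m$ is affine, and $\varprojlim\cO(Q_m)$ maps onto $\cO(Q_1)$. This
inverse limit also maps to $\cO^n(G)$. Therefore every function on $Q_1$ is the
reduction of an element of $\cO^n(G)$.

\smallskip
The hypothesis now shows that $x_n$ maps to the identity of $Q_1$, that is,
$x_n\in\cK_0(\fp)$. By Step 2, $x_{n-r}\in B_{n-r}(\fp)$. Since $n\geq r$ was
arbitrary, $x\in T(G)$.
\end{proof}

This completes the proof of Theorem \ref{groups}. \qed

\medskip
We can now justify the formula in Remark \ref{curves}. For an abelian scheme $A$,
the map $B_n\to A_0$ is onto, and $p^n$ kills the kernel of $A_n(k)\to A_0(k)$.
So $p^nA_n(k)=B_n(k)$, and $\bigcap_mp^mA(R)\subset A^\sharp$. Conversely,
$A^\sharp$ is $p$-divisible, because the $p$-division points of an element of
$B_n(k)$ form a nonempty finite set. Thus $A^\sharp=\bigcap_mp^mA(R)$.

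\begin{remark}\label{loss}
Suppose that $\#T(G)<N$. Then for every large $n$, some invariant function of
level $n$ is not an operator of order $n$. Indeed, take $n$ so large that the
translates $D(1,n)b$, for $b\in T(G)$, are disjoint. Define $f$ as
$\prod_j(1-u_j^{p-1})$ on $D(1,n)$, extend it invariantly to these translates,
and let it be zero elsewhere. Choose $x\in G(\zp)$ with $x_n\in B_n(\fp)$ outside
the image of $T(G)$. Then $f(1)=1$ and $f(x)\equiv0$ mod $p$, whereas an operator
of order $n$ is constant mod $p$ on $B_n$.

For example, let $p$ be odd, and let $E$ be a non-canonical lift of an elliptic
curve with exactly $p$ points over $\fp$. By Serre--Tate theory, the $p$-primary
torsion of $E(R)$ is finite, so $T(E)$ is trivial. Every analytic function on
$E(\zp)$ is then an operator, but its order may have to exceed its level. \qed
\end{remark}

\section{Proof of Theorem \ref{sub}}\label{ssub}
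We keep the notation $B_n$, $P$ and $r$ of \S\ref{sgroups}, with $G=A$, and we
assume that $A\neq0$. Define an isogeny $M$ of $A^r$ by
$$
M(c_0,\ldots,c_{r-1})=\Bigl(c_1,\ldots,c_{r-1},-\sum_{j<r}\alpha_jc_j\Bigr)\,.
$$
Fix a symmetric ample line bundle on $A_{\qp}$. Degrees on $A^r$ are computed with
the product ${\mathcal L}$ of its $r$ pullbacks.

\begin{lemma}\label{stab}
Let $W$ be an irreducible subvariety of $A^r$ of positive dimension, over an
algebraically closed extension of $\qp$. If the degrees of the varieties $M^jW$
are bounded, then $W$ is stable under translation by a nonzero abelian
subvariety.
\end{lemma}

\begin{proof}
The eigenvalues of the integer matrix $M$ have absolute value $\sqrt p>1$. Given
a positive integer $\lambda$, the quadratic form $|M^jv|^2-\lambda|v|^2$ is
therefore positive definite for large $j$. It is then a positive rational
combination of squares of integral linear forms, so
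$M^{j*}{\mathcal L}-\lambda{\mathcal L}$ is nef. The projection formula gives
$$
\deg(M^j|_W)\cdot\deg(M^jW)\geq\lambda^{\dim W}\deg W\,.
$$
Hence $\deg(M^j|_W)$ is unbounded. In characteristic zero, this number is the
order of the stabilizer of $W$ in $\ker M^j$. So the stabilizer of $W$ is
infinite.
\end{proof}

Over an algebraically closed extension of $K$, every abelian subvariety of $A$ is
the image of an endomorphism $\sigma$. As $A$ has good reduction, $\sigma$ is
defined over $K$, and it extends to $A_R$. Put
$$
X_\sigma=\bigcap_{a\in A(R)}\bigl(X_R-\sigma(a)\bigr)\,.
$$
Since $A(R)$ is Zariski dense in $A_K$, the special points of $X(R)$ are the
$R$-points of the schemes $X_\sigma$ with $\sigma\neq0$. The same holds over
$R'=W(k')$, for any algebraically closed $k'\supset k$. If $X_\sigma$ has an
$R'$-point, then it has points over each $R/p^n$, by the Nullstellensatz applied
to its Greenberg transforms. By Greenberg's theorem \cite{Gre}, it then has an
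$R$-point. So $X(R)$ has a special point whenever $X(R')$ does.

\subsection*{Proof of (1)}
If $x\in X_\sigma(R)$ with $\sigma\neq0$, then $x+\sigma$ maps $A_R$ into $X_R$.
The reduction of $\sigma$ is nonzero, so the induced map
$B_n\otimes k\to X_n\otimes k$ is nonconstant. Thus no $X_n$ is affine.

Conversely, suppose that no $X_n$ is affine. The morphism $X_n\to A_n/B_n$ is
proper with affine target, so it is not quasi-finite. Let $S_n\subset X_n$ be the
nonempty closed set of points that are not isolated in their fibres. Since
$B_{n+1}\to B_n$ is finite, $S_{n+1}$ maps into $S_n$. An inverse limit of
nonempty quasi-compact schemes with affine transition maps is nonempty. So, for
some $R'=W(k')$, there is $x\in X(R')$ with $x_n\in S_n$ for all $n$.

The closed sets $\{b\in B_n\otimes k':\,x_n+b\in X_n\}$ have positive dimension,
and are finite over $A_0\otimes k'$. Their images there form a decreasing chain,
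which stabilizes at a set of positive dimension. Each $k'$-point of this set has
a nonempty finite preimage at every level, and so lifts to the inverse limit.
Consequently the set
$$
\Sigma=\{a\in\varprojlim B_n(k'):\ x+a\in X(R')\}
$$
is infinite. For $a\in\Sigma$, put $c(a)=(a,\phi a,\ldots,\phi^{r-1}a)$. Since
$P(\phi)a=0$, we have $Mc(a)=\phi\,c(a)$.

Let $W$ be a component of positive dimension of the Zariski closure of
$c(\Sigma)$ over $R'[1/p]$. The points of $c(\Sigma)$ on $W$ are rational and
dense in $W$. So $W$ is geometrically irreducible, and $M^jW$ is the conjugate of
$W$ under $\phi^j$. These conjugates all have the same degree. By Lemma
\ref{stab}, $W$ is stable under a nonzero abelian subvariety. For some $i$ with
$0\leq i<r$, the projection $B$ of that subvariety to the $i$-th factor is
nonzero. The $i$-th projection of $W$ lies in $X-\phi^ix$. Taking $a\in\Sigma$
with $c(a)\in W$, we get $\phi^i(x+a)+B\subset X$. So $X(R')$ has a special
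point, and hence so does $X(R)$.

By (J2), if one $X_n$ is affine then so are all later ones. This proves (1).
With Theorem \ref{easy}, it also proves Theorem \ref{main}(4).

\subsection*{Proof of (2)}
Operators on $A(\zp)$ restrict to operators on $X(\zp)$. By Theorem
\ref{groups}, these restrictions supply local coordinates at every point, and
separate $x$ from $y$ unless $x-y\in T(A)$. By Theorem \ref{general}(1), it is
now enough to show that operators separate a non-special point $x\in X(\zp)$ from
every other point of $X(\zp)$.

Let ${\rm pr}:A^r\to A$ be the projection $c\mapsto c_0$. Over
$\overline{\mathbb Q}_p$, the closed sets
$$
W_n=\{c\in A^r:\ x+{\rm pr}(M^ic)\in X\text{ for }0\leq i\leq n\}
$$
decrease. Fix $n\geq r$ at which they have stabilized. Then $0\in W_n$ and
$MW_n\subset W_n$.

We claim that $0$ is isolated in $W_n$. Otherwise, let $W$ have maximal dimension
among the components of $W_n$ through $0$. Each $M^jW$ is again one of these
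finitely many components. By Lemma \ref{stab}, $W$ contains a nonzero abelian
subvariety. Some coordinate projection $B$ of it is nonzero, and $x+B\subset X$.
This contradicts the choice of $x$, and proves the claim.

Consider the proper morphism
$$
\mu:X^{n+1}\to A^{n+1-r}\,,\qquad
(y_0,\ldots,y_n)\mapsto\Bigl(\sum_{j=0}^r\alpha_jy_{i+j}\Bigr)_{0\leq i\leq n-r}\,.
$$
Let $U\subset A$ be an affine open set containing the zero section, and let
$V=\mu^{-1}(U^{n+1-r})$. Since $\mu\circ w$ vanishes mod $p$, the map $w$ factors
through $V$. So $y\mapsto h(y,\ldots,y)$ is an operator for every $h\in\cO(V)$.

The map $c\mapsto(x+{\rm pr}(M^ic))_{0\leq i\leq n}$ identifies $W_n$ with the
geometric fibre of $\mu$ through the $\qp$-point $(x,\ldots,x)$. By the claim,
this point is isolated in its fibre. As $V$ is proper over an affine scheme, the
Stein factorization $V\to{\rm Spec}\,\cO(V)$ has connected fibres. Hence
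$(x,\ldots,x)$ is the only point in its fibre of the latter map. So $\cO(V)$
separates it from every other $\qp$-point of $V$, as required. \qed

\section{Proof of Theorem \ref{general}(2)}\label{sex}
Let $(s:t)$ be homogeneous coordinates on $\P^1$ over $\zp$. Let $Y$ be the total
space of the kernel of the surjection
$$
\cO(1)\oplus\cO(1)\oplus\cO(3)\to\cO(3)\,,\qquad
(u,v,\xi)\mapsto s^2u+t^2v+p\,\xi\,.
$$
This kernel is $\cO(1)^2$ on the generic fibre, and $\cO(-1)\oplus\cO(3)$ on the
special fibre. On $Y_0$ we have $(u,v)=(t^2z,-s^2z)$, where $z$ is the coordinate
on $\cO(-1)$. The regular functions $sz$, $tz$ and $z^3\xi$ identify the open set
$z\neq0$ of $Y_0$ with $(\A^2\setminus\{0\})\times\A^1$. Let $X$ be obtained from
$Y$ by removing the finitely many $\fp$-points of $Y_0$ at which $z=0$. Then $X$
is smooth and quasi-projective, and $X(\zp)\neq\emptyset$.

\smallskip
{\it There is no obstruction mod $p^m$.} Choose an anisotropic binary quadratic
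form $q$ over $\fp$, and let $h=q(sz,tz)^{p-1}$. Then $h=1$ on $X_0(\fp)$, and
the open set $h\neq0$ of $X_0$ is affine. Put $J=J^nX\otimes\z/p^m$. The $p^m$-th
powers of local lifts of $h$ glue to a function $\tilde h\in\cO(J)$. It equals
$1$ on the closed subscheme ${\mathcal D}\otimes\z/p^m$ of \S\ref{seasy}. By
(J2), the open set of $J$ where $\tilde h$ is invertible is affine, and its ring
is $\cO(J)[1/\tilde h]$. This ring therefore maps onto $\An_n(X)/p^m$. Since
$\tilde h$ maps to $1$, so does $\cO(J)$.

\smallskip
{\it All operators are constant.} Let $F\in\cO^n(X)$. Each
$J^nY\otimes\z/p^m$ is Cohen--Macaulay, and the complement of $J^nX$ in it has
codimension $3$. So $F$ extends to $J^nY$. By Lemma \ref{linked}, $F$ is constant
along every section $\P^1_R\to Y_R$. Subtracting a constant, we may assume that
it vanishes along the zero section.

Let $y\in Y(R)$. For linear forms $\ell_1,\ell_2$ in $s,t$ over $R$, the triple
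$$
(p\ell_1,\ p\ell_2,\ -s^2\ell_1-t^2\ell_2)
$$
is a section of $Y_R$. We can prescribe the values of $\ell_1$ and $\ell_2$ at
two points of $\P^1(R)$ with distinct reductions. Thus there is a section that
passes through the scalar multiple $py$ and meets the zero section. It follows
that $F(py)=0$ for all $y\in Y(R)$.

Fix $y$. There is a restricted power series $\Psi$ over $R$ such that
$$
F(\lambda y)=\Psi(\lambda,\d\lambda,\ldots,\d^n\lambda)\,,\qquad\lambda\in R\,,
$$
and we have just seen that this vanishes for $\lambda\in pR$. Write
$\d^i(p\lambda)=P_i(\lambda,\ldots,\d^i\lambda)$, with $P_i$ an integral
polynomial without constant term. By (\ref{ghost}), $P_i$ is the sum of $p$ times
its last variable and a polynomial in the others. The restricted power series
$\Psi(P_0,\ldots,P_n)$ vanishes at all the points
$(\lambda,\d\lambda,\ldots,\d^n\lambda)$. Their reductions fill $k^{n+1}$, by
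(J3), so this series is zero. Substitution of $P_0,\ldots,P_n$ is an automorphism
of the ring of formal power series over $K$. Hence $\Psi=0$, and taking
$\lambda=1$ gives $F(y)=0$. \qed

\end{document}
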